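\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{observation}[subsection]{Observation}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MF}{\mathrm{MF}}
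\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{B\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\taut}{\mathrm{taut}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Tautological and exotic twists of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the twists of topological modular forms by integral cohomology classes of degree four. The analogue of the uniqueness theorem for twisted $K$-theory fails: there is one independent $p$-adic parameter for each Galois orbit of supersingular elliptic curves in characteristic $p$. Up to phantom maps, every twist has a unique multiplicative refinement. We also show that the twists induced by $E_\infty$ string orientations never distinguish between supersingular curves of the same characteristic.
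\end{abstract}

\keywords{topological modular forms, twisted cohomology, Weil pairing}
\subjclass[2020]{55N34; 55P43, 55N22}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cohomology theory that has Thom isomorphisms only for a restricted class of vector bundles can often be twisted by the obstruction to lying in that class. For complex $K$-theory the obstruction is an integral class of degree three, and the resulting twisted groups go back to Donovan and Karoubi \cite{DK}. For the spectrum $\tmf$ of topological modular forms it is the class $p_1/2$ of a spin bundle. Ando, Blumberg and Gepner \cite{ABG} used the string orientation to twist $\tmf$ by arbitrary classes in $H^4(-;\bZ)$. Their groups are the home of the fundamental classes of spin manifolds that are not string.

In homotopical terms, a way of twisting a ring spectrum $R$ by classes of degree $m$ is a map $K(\bZ,m)\to\BGL_1R$. Twisted $K$-theory has many constructions, and one needs to know that they agree. This is ensured by the uniqueness theorem of Antieau, Gepner and G\'omez \cite{AGG}: the group $[K(\bZ,3),\BGL_1\mathrm{KU}]$ is infinite cyclic, and a map is determined by its effect on $\pi_3$. Hebestreit and Sagave \cite{HS} went further and identified the operator algebraic twist with the homotopical one as infinite loop maps, so that the two twisted theories have the same products.

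The same need arises for $\tmf$. Besides the \emph{tautological twist}
\[\taut\colon K(\bZ,4)\longrightarrow \BGL_1\tmf\]
of \cite{ABG}, twists of degree four occur in equivariant elliptic cohomology \cite{Lur} and are predicted by its conjectural description through field theories \cite{ST}. One would therefore like to
\begin{enumerate}[(1)]
\item find all maps $K(\bZ,4)\to\BGL_1\tmf$ and decide which of them are infinite loop maps, and
\item single out the tautological twist by an invariant that can be evaluated on any other construction.
\end{enumerate}

To our knowledge neither problem has been solved. The argument of \cite{AGG} uses that $K(\bZ,3)$ is a factor of $\BGL_1\mathrm{KU}$. This has no analogue here, since $\pi_4\BGL_1\tmf$ is finite. The closest results concern a single chromatic height. Sati and Westerland \cite{SW} studied the twists of Morava $K$- and $E$-theory of height $n$ by $K(\bZ,n+2)$. The work of Hopkins and Lurie \cite{HL} and of Carmeli, Schlank and Yanovski \cite{CSY} explains such twists as higher roots of unity. At height two, Ando and Strickland \cite{AS} related $K(\bZ,3)$ to Weil pairings.

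We solve both problems, and the answer is not the one that $K$-theory suggests. Call a map $K(\bZ,4)\to\BGL_1R$ a \emph{twist} of $R$, and an infinite loop map a \emph{multiplicative twist}. Let $S_p$ be the finite set of supersingular $j$-invariants in $\overline{\bF}_p$, taken up to Galois conjugation.

\begin{mthm}
The homotopy classes of multiplicative twists of $\tmf$ form the group $\prod_p\bZ_p^{S_p}$, and all coordinates of the tautological twist are $1$. Every twist of $\tmf$ is the sum of a unique multiplicative twist and a phantom map. In particular, the twists of $\tmf^\wedge_p$ are all $p$-adic multiples of the tautological one if and only if $p\in\{2,3,5,7,13\}$.
\end{mthm}

Theorem~\ref{thm:class} below is the precise version and also determines the phantom maps. The exotic twists are visible on finite complexes and lead to different twisted cohomology (Proposition~\ref{prop:exotic}).

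\subsection{Twists as actions}
Our approach is the one taken for $K$-theory in \cite{HS}. There a twist is encoded by an action of a group $H$ on $R$, and thus by a map of ring spectra $\bS[H]\to R$. Twists are then compared with the tautological one by passing through the bordism spectrum, on which the action is geometric. For us $H=K(\bZ,3)$, and the bordism spectrum is $\MString$. The first step allows us to split $\tmf$ into its chromatic pieces, because ring maps behave well with respect to limits. The second turns the tautological twist into a ratio of Thom classes, which can be computed.

A twist $\tau$ of $R$ loops to a map $K(\bZ,3)\to\GL_1R$. It therefore assigns a unit $\tau(\kappa)\in R^0(Y)$ to every $\kappa\in H^3(Y;\bZ)$. Now let $C_0$ be a supersingular elliptic curve over a finite field of characteristic $p$, let $C$ be its universal deformation, and let $E$ be the associated Lubin--Tate spectrum. If $N$ is a power of $p$, then $E^0(B\bZ/N\times B\bZ/N)$ is the ring of functions on $C[N]\times C[N]$. It contains the Weil pairing $e_N$. The classification rests on the following local statement.

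\begin{theorem}\label{thm:local}
The spaces of twists and of multiplicative twists of $E$ are discrete and agree. They form a free $\bZ_p$-module of rank one, generated by the tautological twist. For each power $N$ of $p$ there is a class $\kappa_N\in H^3(B\bZ/N\times B\bZ/N;\bZ)$, independent of $C_0$, such that
\[(m\cdot\taut)(\kappa_N)=e_N^{\,m}\qquad\text{for all }m\in\bZ_p.\]
\end{theorem}

That this module has rank one is in essence known from \cite{SW,HL}, and the appearance of the Weil pairing is modelled on \cite{AS}. We give a direct proof that covers all primes and uses only the Witten genus.

\subsection{Two applications to twisted $\tmf$}
Given a twist $\tau$ of $\tmf$, we push it forward to $E$ and write the result as $m_{C_0}(\tau)\cdot\taut$. The number $m_{C_0}(\tau)\in\bZ_p$ depends only on the point of $S_p$ given by $C_0$. These numbers are the \emph{coordinates} of $\tau$. We write $\MF_w$ for the group of integral modular forms of level one and weight $w$.

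\begin{theorem}\label{thm:class}
The coordinates define an isomorphism
\[[\Sigma^4H\bZ,\Sigma\gl_1\tmf]\xrightarrow{\ \cong\ }\prod_p\bZ_p^{S_p}\]
and a short exact sequence
\[0\longrightarrow\prod_{j\geq2}\MF_{2j}\otimes\widehat{\bZ}/\bZ\longrightarrow[K(\bZ,4),\BGL_1\tmf]\longrightarrow\prod_p\bZ_p^{S_p}\longrightarrow0,\]
which is split by the multiplicative twists. Its kernel is the group of phantom maps.
\end{theorem}

This settles (1). Together with Theorem~\ref{thm:local} it also settles (2): the tautological twist is the only multiplicative twist that induces the Weil pairings on all supersingular curves.

The second application shows in which sense uniqueness survives. Every $E_\infty$ map $\omega\colon\MString\to\tmf$ gives rise to a multiplicative twist $\tau_\omega$, and the tautological twist is the one belonging to the Witten genus. One might suspect that the exotic twists come from the other orientations. They do not.

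\begin{theorem}\label{thm:orient}
For every $E_\infty$ map $\omega\colon\MString\to\tmf$ and every prime $p$, the coordinates of $\tau_\omega$ are constant on $S_p$. Thus $\tau_\omega$ becomes a $p$-adic multiple of the tautological twist over $\tmf^\wedge_p$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:review} recalls twists and lists the results on $\tmf$ that we quote. Section~\ref{sec:actions} treats actions of Eilenberg--Mac\,Lane spaces on chromatically local rings. In Section~\ref{sec:string} we compute the twists that come from string bordism and obtain Theorem~\ref{thm:local}. Section~\ref{sec:tmf} contains the proofs of Theorems~\ref{thm:class} and~\ref{thm:orient}.

\subsection{Notations and conventions}
We use the $\infty$-categories of spaces and spectra. Ring spectra are $E_\infty$ unless we say otherwise, and $\bS[H]=\Sigma^\infty_+H$. The letter $k$ stands for $1$ or $\infty$, and $N$ for a power of the prime $p$. A map out of a space is \emph{phantom} if it is null on every finite complex mapping to that space. Since $\BGL_1R$ is a connected infinite loop space, we need not distinguish free from based homotopy classes of maps into it.

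\section{Review of twists and of $\tmf$}\label{sec:review}

\begin{definition}
Let $H=\Omega^\infty h$ for a connected spectrum $h$, and let $R$ be a ring spectrum. We write $\Act_k(H,R)$ for the space of $E_k$ ring maps $\bS[H]\to R$, and we set $\Tw_k(R)=\Act_k(K(\bZ,3),R)$.
\end{definition}

The adjunction between spherical group rings and units \cite{ABGHR} gives
\[\Act_1(H,R)\simeq\Map_*(BH,\BGL_1R)\quad\text{and}\quad\Act_\infty(H,R)\simeq\Map(h,\gl_1R).\]
So $\Tw_1(R)$ is the space of twists and $\Tw_\infty(R)$ is the space of multiplicative twists. For a multiplicative twist, the pullback of the universal $R$-line bundle is a commutative parametrized ring spectrum in the sense of \cite{HS}.

\begin{observation}\label{obs:formal}
The two descriptions of $\Act_k$ have the following consequences.
\begin{enumerate}[(i)]
\item $\Act_k(H,-)$ preserves limits of ring spectra.
\item $\Act_k(H,R)$ is naturally an infinite loop space. The sum in $\pi_0$ induces the pointwise product of maps $H\to\GL_1R$.
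\item A ring map that is an isomorphism on $\pi_q$ for $q\geq1$ induces an equivalence on $\Act_k(H,-)$.
\item Let $R$ be local for some homology theory. If an infinite loop map $H\to H'$ is an isomorphism in that theory, it induces an equivalence on $\Act_k(-,R)$.
\end{enumerate}
\end{observation}

\subsection{Eilenberg--Mac\,Lane spaces}
We use two consequences of the computation of Ravenel and Wilson \cite{RW}. Proofs that include the prime $2$, and the passage to Lubin--Tate spectra, are in \cite[\S\S2--3]{HL}.
\begin{enumerate}
\item[(E1)] For $n\geq1$, the spaces $K(\bZ,m)$ with $m\geq n+2$ and $K(\bZ/N,m)$ with $m\geq n+1$ have the $K(n)$-homology of a point.
\item[(E2)] Let $E$ be a Lubin--Tate spectrum of height two. The $E$-algebra
\[A_N=L_{K(2)}\big(E\wedge\bS[K(\bZ/N,2)]\big)\]
is a free $E$-module on $N$ generators of degree zero, and $\pi_0A_N$ is \'etale over $\pi_0E$.
\end{enumerate}

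\subsection{Topological modular forms}
The following facts are in \cite{DFHH}. For (T2)--(T4) see in particular Behrens' chapter on the construction of $\tmf$.
\begin{enumerate}
\item[(T1)] The spectrum $\tmf$ is the connective cover of $\Tmf$. Its homotopy groups are finitely generated, and $\pi_*\tmf\otimes\bQ\cong\MF_*\otimes\bQ$, with weight $w$ in degree $2w$. In particular $\pi_q\tmf$ is finite if $q=4$ or $4\nmid q$.
\item[(T2)] The ring $\Tmf^\wedge_p$ is the pullback of
\[L_{K(1)}\Tmf\longrightarrow L_{K(1)}L_{K(2)}\Tmf\longleftarrow L_{K(2)}\Tmf.\]
\item[(T3)] Let $C_0$ be a supersingular elliptic curve over a finite field of characteristic $p$, and let $E(C_0)$ be the Lubin--Tate spectrum of its formal group. Then $\pi_0E(C_0)$ carries the universal deformation $C$ of $C_0$, and the formal group of $E(C_0)$ is $\widehat C$. There is a ring map $\Tmf\to E(C_0)$, natural in $C_0$ and its field of definition, which evaluates modular forms on $C$.
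\item[(T4)] Let $n\geq3$ be prime to $p$ and put $G=\GL_2(\bZ/n)$. Let $y$ run through the closed supersingular points in characteristic $p$ of the moduli scheme of elliptic curves with full level $n$ structure, and let $C_y$ be the curve at $y$. The maps in (T3) induce an equivalence
\[L_{K(2)}\Tmf\simeq\Big(\prod_yE(C_y)\Big)^{hG}.\]
\end{enumerate}
The $G$-orbits of points $y$ are the elements of $S_p$. Grouping the factors in (T4) by orbits gives a decomposition $L_{K(2)}\Tmf\simeq\prod_{x\in S_p}R_x$ into non-zero rings.

\section{Actions of Eilenberg--Mac\,Lane spaces}\label{sec:actions}

We first show that $p$-adic twists see only the top chromatic layer.

\begin{proposition}\label{prop:top}
The map $\Tw_k(\tmf^\wedge_p)\to\Tw_k(L_{K(2)}\Tmf)$ is an equivalence.
\end{proposition}

\begin{proof}
By Observation~\ref{obs:formal}(iii) we may replace $\tmf^\wedge_p$ by $\Tmf^\wedge_p$. The space $K(\bZ,3)$ has the $K(1)$-homology of a point, so $\Tw_k$ of a $K(1)$-local ring is contractible by Observation~\ref{obs:formal}(iv). Now apply $\Tw_k$ to the pullback in (T2).
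\end{proof}

For the rest of this section, $E$ is a Lubin--Tate spectrum of height two.

\begin{lemma}\label{lem:finite}
The space $\Act_k(K(\bZ/N,2),E)$ is equivalent to the set
\[T_N(E)=\Hom_{\pi_0E\text{-}\mathrm{alg}}(\pi_0A_N,\pi_0E),\]
which has at most $N$ elements. If $\chi$ is a non-zero element of this group, then the $\chi$-twisted $E$-cohomology of $K(\bZ/N,3)$ vanishes.
\end{lemma}

\begin{proof}
Extension of scalars and $K(2)$-localization identify the space in question with the space of maps of $E_k$-$E$-algebras $A_N\to E$. By (E2), $\pi_0A_N$ is finite \'etale of rank $N$ over the local ring $\pi_0E$. Hence $T_N(E)$ has at most $N$ elements, and each $f\in T_N(E)$ is the projection to a factor cut out by an idempotent $e_f$. These idempotents are pairwise orthogonal, and $A_N[e_f^{-1}]\simeq E$.

A map $A_N\to E$ induces $f$ precisely if it inverts $e_f$. We claim that such maps form the space of maps $A_N[e_f^{-1}]\to E$, which is contractible. For $k=\infty$ this is the universal property of the localization. For $k=1$, a map $A_N\to E$ is the same as an $A_N$-module structure on the $E$-module $E$. The claim then holds because $A_N[e_f^{-1}]$-modules form the full subcategory of those $A_N$-modules on which $e_f$ is invertible.

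Write $E_\chi$ for the $A_N$-module given by $\chi$, and $E_{\mathrm{triv}}$ for the one given by the trivial action. The twisted cohomology of $K(\bZ/N,3)$ is the spectrum of homotopy fixed points of $E_\chi$, that is, of $A_N$-linear maps $E_{\mathrm{triv}}\to E_\chi$. If $\chi\neq0$, then $e_\chi$ acts by zero on the source and invertibly on the target. So this spectrum is zero.
\end{proof}

\begin{corollary}\label{cor:limit}
Restriction along the Bockstein maps $K(\bZ/N,2)\to K(\bZ,3)$ induces an equivalence $\Tw_k(E)\simeq\lim_NT_N(E)$.
\end{corollary}

\begin{proof}
The Bocksteins assemble to an infinite loop map $K(\bZ/p^\infty,2)\to K(\bZ,3)$. Its fibre $K(\bZ[1/p],2)$ has the mod $p$ homology of a point, so Observation~\ref{obs:formal}(iv) applies. Moreover, $\bS[K(\bZ/p^\infty,2)]$ is the filtered colimit of the rings $\bS[K(\bZ/N,2)]$.
\end{proof}

\section{String bordism and its twists}\label{sec:string}

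\subsection{Tautological twists}
The fibre sequence of infinite loop spaces
\[K(\bZ,3)\longrightarrow B\mathrm{String}\longrightarrow B\mathrm{Spin}\]
induces an $E_\infty$ map of Thom spectra $J\colon\bS[K(\bZ,3)]\to\MString$. This is the tautological action on the bordism spectrum, as in \cite{ABG} and \cite[\S6]{HS}. For a ring map $\omega\colon\MString\to R$ we put $\tau_\omega=\omega\circ J\in\Tw_\infty(R)$.

\begin{observation}\label{obs:thom}
A class $\kappa\in H^3(Y;\bZ)$ is a string structure on the trivial spin bundle of rank zero over $Y$. By the definition of $J$, the unit $\tau_\omega(\kappa)\in R^0(Y)$ is the $\omega$-Thom class of this string structure.
\end{observation}

Rationally, a ring map $\omega\colon\MString\to\tmf$ is described by a series
\[s_\omega(z)=z\exp\Big(-\sum_{w\geq4\text{ even}}2g_w\frac{z^w}{w!}\Big),\qquad g_w\in\MF_w\otimes\bQ.\]
For a complex bundle with a string structure and Chern roots $x_i$, the $\omega$-Thom class is rationally the ordinary Thom class times $\prod_is_\omega(x_i)/x_i$. We quote two results of Ando, Hopkins and Rezk \cite{AHR}; see also Hopkins' chapter on the string orientation in \cite{DFHH}.
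\begin{enumerate}
\item[(O1)] There is an $E_\infty$ map $\omega$ that refines the Witten genus. For it, $g_w$ is the Eisenstein series $-B_w/2w+\sum_{n\geq1}\sum_{d\mid n}d^{w-1}q^n$. Equivalently, $s_\omega$ is the Weierstrass function $\sigma$.
\item[(O2)] For every $E_\infty$ map $\omega$ and every prime $\ell$, the Hecke operator $T_\ell$ satisfies $T_\ell g_w=(1+\ell^{w-1})g_w$.
\end{enumerate}
We set $\taut=\tau_\omega$ for an $\omega$ as in (O1), and use the same name for its image in any $\tmf$-algebra. The results below show that the choice of $\omega$ does not matter. Statement (O2) enters only in Theorem~\ref{thm:orient}.

\begin{construction}\label{con:kappa}
Let $L_1,L_2$ be the tautological line bundles over $X=\bC P^\infty\times\bC P^\infty$, with first Chern classes $x,y$. Consider the virtual bundle
\[W=(1-L_1^N)(1-L_2)-(1-L_1)(1-L_2^N).\]
Its Chern roots are $Nx+y$, $x$, $Ny$ with positive sign and $Nx$, $y$, $x+Ny$ with negative sign. Their signed sum and the signed sum of their squares both vanish, so $c_1(W)=c_2(W)=0$. Hence $W$ has an $\mathrm{SU}$-structure, and the induced spin structure lifts to a string structure.

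On $Y=B\bZ/N\times B\bZ/N$ the bundles $L_i^N$ are trivial, so $W|_Y$ is zero in $K^0(Y)$. As $H^1(Y;\bZ)=0$, the map $Y\to B\mathrm{SU}$ is null as well. We choose a null-homotopy. It turns the string structure of $W|_Y$ into a class
\[\kappa_N\in H^3(Y;\bZ)\cong\bZ/N.\]
Being $N$-torsion, $\kappa_N$ is the Bockstein of a class $\xi_N\in H^2(Y;\bZ/N)$.
\end{construction}

\subsection{A ratio of Thom classes}
Let $C$ be an elliptic curve over a torsion free local ring $B$, and let $t$ be a coordinate on $\widehat C$. Over $B\otimes\bQ$ the formal group has a logarithm $z$, which we normalize by $t=t(z)=z+\cdots$. We evaluate the forms $g_w$ on $(C,dz)$ and put
\[\rho_\omega(z)=s_\omega(z)/t(z)\in1+z(B\otimes\bQ)[[z]].\]
For an invertible series $f$ we define
\[(D_Nf)(x,y)=\frac{f(Nx+y)\,f(x)\,f(Ny)}{f(Nx)\,f(y)\,f(x+Ny)},\]
and we regard this as a series in $t_1=t(x)$ and $t_2=t(y)$.

\begin{observation}\label{obs:unit}
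If $v$ is a unit of $B[[t]]$, then $D_Nv$ is a unit of $B[[t_1,t_2]]$ and restricts to $1$ on $\widehat C[N]\times\widehat C[N]$. Indeed, the factors cancel in pairs once $Nx=Ny=0$. A change of coordinate multiplies $\rho_\omega$ by such a unit. So neither the integrality of $D_N\rho_\omega$ nor its restriction to the $N$-torsion depends on $t$.
\end{observation}

From now on $E=E(C_0)$ is as in (T3), $B=\pi_0E$, and $C$ is the universal deformation. Since $C_0$ is supersingular, we have $C[N]=\widehat C[N]$. Thus $E^0(X)=B[[t_1,t_2]]$, and restriction to $Y$ is restriction of functions to $C[N]\times C[N]$.

\begin{lemma}\label{lem:ratio}
For every ring map $\omega\colon\MString\to\tmf$, the series $D_N\rho_\omega$ is a unit of $B[[t_1,t_2]]$. Its restriction to $C[N]\times C[N]$ is $\tau_\omega(\kappa_N)$.
\end{lemma}

\begin{proof}
The bundle $W$ has two Thom classes in $E$-cohomology. The class $U_\omega$ comes from its string structure, and $U_t$ comes from the complex orientation given by $t$. Their ratio is a unit $F\in E^0(X)$. Rationally, $U_t$ is the ordinary Thom class times $\prod t(x_i)/x_i$, where the negative Chern roots contribute inverses. Comparison with the formula for $U_\omega$ shows that $F$ maps to $D_N\rho_\omega$ under the injection $B[[t_1,t_2]]\to(B\otimes\bQ)[[t_1,t_2]]$.

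The null-homotopy chosen in Construction~\ref{con:kappa} trivializes $W|_Y$ both as a complex bundle and as a spin bundle. Under it $U_t$ becomes $1$, and $U_\omega$ becomes $\tau_\omega(\kappa_N)$ by Observation~\ref{obs:thom}.
\end{proof}

\subsection{The Weil pairing}
Recall from \cite[\S I.5]{Sil2} that the Weierstrass function of a lattice $\Lambda$ satisfies
\[\sigma(z+\lambda)=\varepsilon(\lambda)\exp\big(\eta(\lambda)(z+\lambda/2)\big)\sigma(z)\qquad(\lambda\in\Lambda),\tag{$*$}\]
where $\varepsilon(\lambda)=\pm1$ and $\eta$ is additive. By Legendre's relation, $\eta(\lambda)\mu-\eta(\mu)\lambda=\pm2\pi i$ if $\lambda,\mu$ is a basis of $\Lambda$. We fix the sign convention for the Weil pairing so that on $\bC/\Lambda$ it is
\[e_N(\lambda/N,\mu/N)=\exp\big((\eta(\lambda)\mu-\eta(\mu)\lambda)/N\big).\]

\begin{proposition}\label{prop:weil}
We have $\taut(\kappa_N)=e_N$ in $E^0(Y)$.
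\end{proposition}

\begin{proof}
Choose a Weierstrass equation for $C$ and let $t$ be its standard local parameter at the origin, a rational function on $C$. Let $F=D_N\rho_\omega\in B[[t_1,t_2]]$ for $\omega$ as in (O1). The fraction field $K$ of $B$ has characteristic zero and the cardinality of the continuum, so we may fix an abstract embedding $K\subset\bC$. Over $\bC$ the pair $(C,dz)$ becomes $(\bC/\Lambda,dz)$, and $\rho_\omega$ becomes the Taylor series of the meromorphic function $\rho=\sigma/t$. As $t$ is periodic, $\rho$ also satisfies $(*)$.

The function $\Phi=D_N\rho$ on $\bC^2$ is $\Lambda$-periodic in both variables. For instance, replacing $x$ by $x+\lambda$ multiplies $\rho(Nx+y)/\rho(Nx)$ by $\exp(N\eta(\lambda)y)$ and multiplies $\rho(x)/\rho(x+Ny)$ by the inverse. So $\Phi$ is a rational function on $(C\times C)_\bC$, and its expansion at the origin is $F$.

Let $\cO$ be the local ring of $C\times_BC$ at the origin of the closed fibre. Its completion is $B[[t_1,t_2]]$. We claim that $F\in\cO$. Let $P\subset\cO$ be the coordinate ring of an affine neighbourhood of that point, and write $\Phi=f/g$ with $f,g\in P\otimes_B\bC$. Expand $f=\sum f_ic_i$ and $g=\sum g_ic_i$, with $f_i,g_i\in P\otimes_BK$ and with $c_i\in\bC$ linearly independent over $K$. Comparing coefficients in $gF=f$ gives $g_iF=f_i$ for all $i$. Some $g_i$ is non-zero, so $F$ lies in the fraction field of $\cO$. It also lies in the completion of $\cO$, which is fa\-ith\-ful\-ly flat over $\cO$. This proves the claim.

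Because $C_0$ is supersingular, $C[N]\times C[N]$ is a subscheme of $\Spec\cO$. It is finite flat over $B$ with reduced generic fibre. A function on it is therefore determined by its values at the complex points $(\lambda/N,\mu/N)$, and by the claim the values of $F$ there are those of $\Phi$. The function $t$ is regular along $C[N]$ and vanishes there only at the origin, where its zero is simple. So $\rho$ has neither zeros nor poles on $\frac1N\Lambda$. Now $(*)$ and $\rho(0)=1$ give
\[\Phi\Big(\frac\lambda N,\frac\mu N\Big)
=\frac{\rho(\lambda+\mu/N)}{\rho(\lambda)\rho(\mu/N)}\cdot\frac{\rho(\lambda/N)\rho(\mu)}{\rho(\lambda/N+\mu)}
=\exp\Big(\frac{\eta(\lambda)\mu}N\Big)\exp\Big(-\frac{\eta(\mu)\lambda}N\Big).\]
This is $e_N(\lambda/N,\mu/N)$, and Lemma~\ref{lem:ratio} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Evaluation on $\xi_N$ is a group homomorphism $T_N(E)\to E^0(Y)^\times$. It takes the restriction of a twist $\tau$ to $\tau(\kappa_N)$. By Proposition~\ref{prop:weil} it takes the restriction of $\taut$ to $e_N$, which has order $N$. Since $T_N(E)$ has at most $N$ elements by Lemma~\ref{lem:finite}, it is cyclic of order $N$ and generated by $\taut$. Corollary~\ref{cor:limit} now identifies both $\Tw_1(E)$ and $\Tw_\infty(E)$ with $\lim_N\bZ/N=\bZ_p$, with $\taut$ corresponding to $1$. The formula for $(m\cdot\taut)(\kappa_N)$ follows because evaluation factors through $T_N(E)$.
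\end{proof}

\section{The twists of $\tmf$}\label{sec:tmf}

\subsection{Classification}
The tautological twist is defined over $\tmf$, so it is preserved by all maps of $\tmf$-algebras. By the naturality in (T3), the coordinate $m_{C_0}(\tau)$ is thus unchanged by isomorphisms, field extensions and Galois conjugation. Hence it is a function on $S_p$, as asserted in the introduction.

\begin{proposition}\label{prop:padic}
For $k=1$ and $k=\infty$, the space $\Tw_k(\tmf^\wedge_p)$ is discrete, and the coordinates identify it with $\bZ_p^{S_p}$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:top}, (T4) and Theorem~\ref{thm:local} give
\[\Tw_k(\tmf^\wedge_p)\simeq\Big(\prod_y\Tw_k(E(C_y))\Big)^{hG}\simeq\Big(\prod_y\bZ_p\cdot\taut\Big)^{hG}.\]
The homotopy fixed points of a discrete space are its fixed points. The group $G$ permutes the factors and preserves their generators. So the fixed points are the $\bZ_p$-valued functions on the set of orbits, which is $S_p$.
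\end{proof}

\begin{lemma}\label{lem:phantom}
Let $m\geq2$. A map $K(\bZ,m)\to\BGL_1\tmf$ is phantom if and only if it becomes null in $\BGL_1\tmf^\wedge_p$ for every $p$.
\end{lemma}

\begin{proof}
Let $b$ and $b_p$ be the simply connected covers of the spectra $\Sigma\gl_1\tmf$ and $\Sigma\gl_1\tmf^\wedge_p$. By (T1), $b$ has finitely generated homotopy groups and $b_p$ is its $p$-completion. Exhaust $K(\bZ,m)$ by finite simply connected skeleta $K_i$. The group $\tilde b^0(K_i)$ is finitely generated, so it embeds in
\[\prod_p\tilde b^0(K_i)\otimes\bZ_p=\prod_p\tilde b_p^0(K_i).\]
This proves that a map which is null at every $p$ is phantom. Conversely, the image of a phantom map in $\tilde b_p^0(K(\bZ,m))$ lies in $\lim^1_i\tilde b_p^{-1}(K_i)$. This group vanishes, since it is formed from a tower of finitely generated $\bZ_p$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
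If $R$ is a rational ring spectrum, then the connected cover of $\gl_1R$ is a rational spectrum with homotopy groups $\pi_qR$ for $q\geq1$. The rational homology of $\Sigma^4H\bZ$ is $\bQ$ in degree $4$. The reduced rational homology of $K(\bZ,4)$ is $\bQ$ in each degree $4j$ with $j\geq1$. Therefore, naturally in $R$,
\[\pi_i\Tw_\infty(R)\cong\pi_{3+i}R\qquad\text{and}\qquad\pi_i\Tw_1(R)\cong\prod_{j\geq1}\pi_{4j-1+i}R.\]

We apply $\Tw_k$ to the arithmetic square, which presents $\tmf$ as the pullback of
\[\prod_p\tmf^\wedge_p\longrightarrow Q\longleftarrow\tmf_\bQ,\qquad Q=\Big(\prod_p\tmf^\wedge_p\Big)_\bQ.\]
By (T1) we have $\pi_qQ=\pi_q\tmf\otimes\widehat\bZ\otimes\bQ$, and neither $Q$ nor $\tmf_\bQ$ has odd homotopy groups. So $\Tw_k(Q)$ and $\Tw_k(\tmf_\bQ)$ are connected. By Proposition~\ref{prop:padic}, the Mayer--Vietoris sequence ends in
\[\pi_1\Tw_k(\tmf_\bQ)\longrightarrow\pi_1\Tw_k(Q)\longrightarrow\pi_0\Tw_k(\tmf)\longrightarrow\prod_p\bZ_p^{S_p}\longrightarrow0.\]
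For $k=\infty$ the second term is $\pi_4Q=0$, which gives the asserted isomorphism. For $k=1$ the cokernel of the first map is
\[\prod_{j\geq1}\MF_{2j}\otimes(\widehat\bZ\otimes\bQ)/\bQ\;\cong\;\prod_{j\geq2}\MF_{2j}\otimes\widehat\bZ/\bZ.\]
This gives the exact sequence, and Lemma~\ref{lem:phantom} identifies its kernel. Forgetting the infinite loop structure preserves the coordinates and so provides the splitting.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
It remains to decide when $S_p$ is a single point. There is exactly one supersingular $j$-invariant if and only if $p\in\{2,3,5,7,13\}$, by \cite[Theorem~V.4.1]{Sil1}. For every $p$ there is a supersingular curve over $\bF_p$ \cite[Theorem~4.1]{Wat}. So for all other primes there are at least two Galois orbits.
\end{proof}

Combining Theorems~\ref{thm:local} and~\ref{thm:class} yields the following substitute for the uniqueness theorem of \cite{AGG}.

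\begin{corollary}
Suppose that two twists of $\tmf$ take the same value on $\kappa_N$ for all prime powers $N$. Then they differ by a phantom map. If both are multiplicative, they are homotopic as infinite loop maps. It suffices that the values agree in $E(C_0)$ for all supersingular curves $C_0$ of characteristic dividing $N$.\qed
\end{corollary}

\begin{remark}
Degree four is the last in which anything happens on finite complexes. For $m\geq5$, statements (E1) and (T2) show that $\Act_1(K(\bZ,m-1),\tmf^\wedge_p)$ is contractible. By Lemma~\ref{lem:phantom}, every map $K(\bZ,m)\to\BGL_1\tmf$ is then phantom.
\end{remark}

\subsection{Exotic twisted cohomology}
Different maps to $\BGL_1\tmf$ could conceivably produce abstractly equivalent twisted cohomology. We show that the exotic twists can be told from the multiples of the tautological one in this stronger sense.

Pull a twist $\tau$ back along the Bockstein $K(\bZ/p,3)\to K(\bZ,4)$ to obtain a bundle $\mathcal L_\tau$ of invertible $\tmf$-modules. For a $\tmf$-module $M$, let $\cH_\tau(M)$ be the spectrum of sections of $M\wedge_\tmf\mathcal L_\tau$. In particular, $\cH_\tau(\tmf)$ is the $\tau$-twisted cohomology spectrum of $K(\bZ/p,3)$.

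\begin{proposition}\label{prop:exotic}
There is an equivalence of $\tmf$-modules
\[L_{K(2)}\cH_\tau(\tmf)\simeq\prod_{x\in S_p,\ p\mid m_x(\tau)}R_x.\]
\end{proposition}

\begin{proof}
The functor $\cH_\tau$ preserves limits. It also preserves mod $p$ equivalences, $K(n)$-local objects, and objects whose homotopy is bounded above. Bounded above spectra and $K(1)$-local spectra are $K(2)$-acyclic. Since the cofibre of $\tmf\to\Tmf$ is bounded above, (T2) gives
\[L_{K(2)}\cH_\tau(\tmf)\simeq\cH_\tau(L_{K(2)}\Tmf)\simeq\prod_{x\in S_p}\cH_\tau(R_x).\]
Recall that $R_x=(\prod_{y\in x}E(C_y))^{hG}$. The restriction of $\tau$ to $T_p(E(C_y))\cong\bZ/p$ is $m_x(\tau)$ modulo $p$.

If this residue is non-zero, then all $\cH_\tau(E(C_y))$ with $y\in x$ vanish by Lemma~\ref{lem:finite}, and hence so does $\cH_\tau(R_x)$. If it is zero, then the bundle $R_x\wedge_\tmf\mathcal L_\tau$ is trivial, because $\Act_1(K(\bZ/p,2),R_x)$ is a subset of $\prod_{y\in x}T_p(E(C_y))$. In that case $\cH_\tau(R_x)\simeq R_x$ by (E1).
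\end{proof}

\begin{example}
The first exotic twists occur at $p=11$, where $S_{11}=\{0,1728\}$. Take the multiplicative twist with coordinate $0$ at $j=0$ in characteristic $11$ and with all other coordinates $1$. For it the proposition gives the single factor of $L_{K(2)}\Tmf$ at $j=0$. A multiple of the tautological twist gives either both factors or none.
\end{example}

\subsection{Twists induced by string orientations}
Finally we show that (O2) forces the coordinates of $\tau_\omega$ to form a harmonic function on a supersingular isogeny graph.

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Fix a prime $\ell\neq p$. Let $C_0$ be a supersingular curve over a finite field, which we take so large that $C_0[\ell]$ is constant. Let $C$ be the universal deformation over $B=\pi_0E(C_0)$. Then $C[\ell]$ is constant as well, and its subgroups of order $\ell$ define isogenies $\varphi_i\colon C\to C_i$ for $0\leq i\leq\ell$. Write $m$ and $m_i$ for the coordinates of $\tau_\omega$ at the closed fibres of $C$ and $C_i$. We first prove that
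\[m_0+\dots+m_\ell=(\ell+1)m.\tag{$**$}\]

The $\varphi_i$ are \'etale and so identify $\widehat C$ with $\widehat C_i$. We use them to transport a coordinate $t$ and its logarithm $z$. Let $\rho$ and $\rho_i$ be the series $\rho_\omega$ for $C$ and $C_i$. Each $C_i$ is pulled back from the universal deformation of its closed fibre. By Lemma~\ref{lem:ratio}, Observation~\ref{obs:unit} and Theorem~\ref{thm:local}, the series $D_N\rho$ and $D_N\rho_i$ are therefore integral units. Their restrictions to $C[N]\times C[N]$ are $e_N^{\,m}$ and
\[(\varphi_i\times\varphi_i)^*e_N^{\,m_i}=e_N^{\,\ell m_i},\]
since an isogeny raises the Weil pairing to the power given by its degree.

Embed $B$ in $\bC$, and let $\Lambda$ be the lattice of $(C,dz)$. The pairs $(C_i,dz)$ correspond to the lattices $\Lambda_i$ that contain $\Lambda$ with index $\ell$. A form $g$ of weight $w$ satisfies $\sum_ig(\Lambda_i)=\ell\,(T_\ell g)(\Lambda)$. So (O2) says
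\[\sum_ig_w(C_i,dz)=(\ell+\ell^w)\,g_w(C,dz).\]
Substituting this into the definition of $s_\omega$ gives
\[\prod_{i=0}^\ell\rho_i(z)=\rho(z)^\ell\,\rho(\ell z)\,v(z),\qquad v(z)=\frac{t(\ell z)}{\ell\,t(z)}.\]
As $\ell$ is invertible in $B$, the series $v$ is a unit of $B[[t]]$. We apply $D_N$ and restrict to $C[N]\times C[N]$. The factor $v$ disappears by Observation~\ref{obs:unit}, and the bilinearity of $e_N$ leaves
\[e_N^{\,\ell(m_0+\dots+m_\ell)}=e_N^{\,\ell m}\,e_N^{\,\ell^2m}.\]
This holds for every power $N$ of $p$, and $e_N$ has order $N$. Hence $(**)$ follows.

Regard the coordinates as a function on the finite set of supersingular curves over $\overline{\bF}_p$. By $(**)$, its value at each vertex of the $\ell$-isogeny graph is the average of its values at the neighbours. This graph is connected \cite{Mes}, and each edge can be reversed by passing to the dual isogeny. By the maximum principle, the real solutions of $(**)$ are therefore constant. The equations are linear with integer coefficients, so their solutions in $\bQ_p$ are constant too. The last assertion of the theorem follows from Proposition~\ref{prop:padic}.
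\end{proof}

\begin{remark}
Theorem~\ref{thm:orient} places all twists $\tau_\omega$ in the diagonal subgroup $\widehat\bZ\cdot\taut$ of $\prod_p\bZ_p^{S_p}$. We have not determined which elements of this subgroup occur.
\end{remark}

\end{document}
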